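# Sharp minimax rates for smooth densities in Wasserstein distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax risk of estimating a density on $[0,1]^d$ in the Wasserstein distance $W_p$ when the density may vanish. The result covers every $1\le p<\infty$ and every Besov class of positive smoothness. It includes the critical parameters, where we identify the exact power of the logarithm. For densities bounded below in dimension two, we show that the risk is of order $\sqrt{\log n/n}$, which answers a question of Divol. The main tools are a dual description of $W_p$ valid for arbitrary measures and a piecewise Poincaré inequality for polynomial weights.

## 1 Introduction

The Wasserstein distance between probability measures $\mu$ and $\nu$ is defined by
$$W_p^p(\mu,\nu)=\inf_\pi\int\|x-y\|^p\,d\pi(x,y),$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. A basic statistical question is how much the smoothness of a density helps in estimating it under this loss.

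Niles-Weed and Berthet (2022) discovered that the answer depends on whether the density is bounded away from zero. If it is, then $W_p$ is controlled by a norm of negative smoothness, and linear methods apply. If it is not, no such norm exists for $p>1$, and the rates are slower. In this second case they proved lower bounds for all Besov classes. Their upper bound requires $p\ge2$ and Hölder smoothness $s<1$, and it loses a logarithm when $d-s=2p$.

The restriction on $s$ reflects a geometric difficulty. At low smoothness one approximates a density locally by a constant, so each small cube is either nearly empty or easy to move mass across. At high smoothness one must use a polynomial, which can be large on a cube and still nearly disconnect it along thin walls.

We remove all of these restrictions and close the logarithmic gaps. We first reduce estimation in $W_p$ to the estimation of a family of linear functionals. We then show that the level sets of a polynomial can be cut into few pieces that satisfy a uniform Poincaré inequality, and that few cubes need to be cut.

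### 1.1 Prior work

For $p=1$, minimax rates were obtained by Liang (2017), Singh et al. (2018) and Uppal et al. (2019), up to a logarithm when $d=2$. For $d<2p$, the empirical measure attains the optimal rate $n^{-1/(2p)}$ (Fournier and Guillin, 2015), as do the histograms of Jacobs et al. (2023). The three polynomial lower bounds in our main theorem are due to Niles-Weed and Berthet (2022, Theorems 3 and 5). Our contributions are the matching upper bound and the logarithmic lower bounds.

For densities bounded below and $d=2$, Niles-Weed and Berthet placed the risk between $n^{-1/2}$ and $n^{-1/2}\log n$. Divol (2022) obtained the upper bound $\sqrt{\log n/n}$ for densities bounded above and below on manifolds, and asked whether any estimator attains $n^{-1/2}$. For $p=1$ that upper bound is classical (see Bobkov and Ledoux, 2021). Lee et al. (2026) proved a multiscale lower bound for Wasserstein *testing* and suggested that similar arguments could bear on these gaps. Our planar lower bound uses Lipschitz truncation as in the random matching problem (Ajtai et al., 1984; Ambrosio et al., 2019).

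Our dual description plays the role of the Sobolev comparisons of Peyre (2018) and Ledoux (2017). Its proof uses a sup-convolution, as in Lasry and Lions (1986). We also borrow semialgebraic parametrization from Yomdin (1987) and Gromov (1987), selection by pairwise tests from Yatracos (1985) and Baraud (2021), and chaining with truncation from Ossiander (1987).

## 2 Main results

### 2.1 Problem description and preliminaries

We observe $n$ i.i.d. points from a measure $\mu$ with density $f$ on $\Omega=[0,1]^d$, and we identify densities with measures. The minimax risk over a class $\mathcal F$ is
$$R_n(\mathcal F)=\inf_{\hat\mu}\sup_{f\in\mathcal F}\mathbb E\,W_p(f,\hat\mu).$$

#### 2.1.1 Polynomials and Besov spaces

Fix $s>0$ and $1\le r,q\le\infty$, and let $k=\lceil s\rceil$. With $\omega_{k+1}$ the modulus of smoothness of order $k+1$ on $\Omega$, set
$$\|f\|_{\mathcal B^s_{r,q}}=\|f\|_r+\big\|\big(2^{js}\omega_{k+1}(f,2^{-j})_r\big)_{j\ge0}\big\|_{\ell_q}.$$
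Let $\mathcal B^s_{r,q}(L)$ be the set of densities of norm at most $L$, and let $\mathcal B^s_{r,q}(L;m)$ be the subset with $f\ge m$.

Let $\mathcal Q_j$ be the set of dyadic cubes of side $h_j=2^{-j}$. Unless stated otherwise, polynomials have degree at most $k$. Let $\Pi_j$ be the $L_2$ projection onto functions that are polynomial on each $Q\in\mathcal Q_j$. Whitney's inequality (see DeVore and Popov, 1988) states that
$$\|f-\Pi_jf\|_r\lesssim\omega_{k+1}(f,h_j)_r.\tag{1}$$

Write $\langle v\rangle_S$ for the Lebesgue average of $v$ over $S$. For $Q\in\mathcal Q_j$ and a polynomial $P$, equivalence of norms gives
$$\sup_Q|\Pi_jv|\lesssim\langle|v|\rangle_Q,\qquad\sup_Q\|\nabla P\|\lesssim h_j^{-1}\sup_Q|P|,\qquad\sup_R|P|\lesssim2^{lk}\sup_Q|P|,$$
where $R\in\mathcal Q_{j-l}$ contains $Q$. We also use the Remez inequality (Brudnyi and Ganzburg, 1973): for $P\ne0$,
$$\big|\{x\in Q:|P(x)|\le\eta\sup_Q|P|\}\big|\lesssim\eta^{1/k}|Q|.\tag{2}$$

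#### 2.1.2 Notation

Constants $C$ and $c$, and those implicit in $\lesssim$ and $\asymp$, may depend on $d,s,p,r,q,L,m$. They never depend on $n$ or $f$. We take $n$ sufficiently large throughout, and $p'$ is the conjugate exponent of $p$.

### 2.2 Minimax estimation of smooth densities

#### 2.2.1 Bounded densities

Our first result settles the planar case.

**Theorem 1.** *Let $d=2$, $s>0$, $1\le p<\infty$, $p\le r\le\infty$, $1\le q\le\infty$ and $0<m<1<L$. Then*
$$R_n\big(\mathcal B^s_{r,q}(L;m)\big)\asymp\sqrt{\frac{\log n}{n}}.$$

The proof is in Section 4.

#### 2.2.2 Unbounded densities

Without a lower bound on the density, three exponents compete:
$$\alpha_1=\frac{1+s}{d+2s},\qquad\alpha_2=\frac{1+s/p}{d+s},\qquad\alpha_3=\frac1{2p},\qquad\alpha=\alpha_1\wedge\alpha_2\wedge\alpha_3.$$
Call the parameters *critical* if $\alpha_2=\alpha_1\wedge\alpha_3$. This happens exactly when $d-s=2p\ge3$ or $p=\frac{d+2s}{d+s-1}\le\frac32$. The following is our main result.

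**Theorem 2.** *Let $d\ge1$, $s>0$, $1\le p<\infty$ and $1\le r,q\le\infty$, and let $L$ be a sufficiently large constant. Then*
$$R_n\big(\mathcal B^s_{r,q}(L)\big)\asymp n^{-\alpha}(\log n)^\kappa,$$
*where*
$$\kappa=\begin{cases}\frac12&\text{if }p=1\text{ and }d=2,\\[2pt]\big(\frac1p-\alpha\big)\big(\frac1r-\frac1q\big)_+&\text{if the parameters are critical},\\[2pt]0&\text{otherwise.}\end{cases}$$
*The upper bound also holds for the risk $(\mathbb EW_p^p)^{1/p}$.*

For Hölder classes ($r=q=\infty$) and $p\ge2$, the rate is therefore
$$n^{-\frac{1+s/p}{d+s}}\vee n^{-\frac1{2p}}\qquad\text{for every }s>0,$$
with no logarithm even when $d-s=2p$. The exponent $\alpha$ never depends on $r$ or $q$, so these classes have no sparse regime. Our estimator uses the parameters of the class, and we make no claim about its computational cost. The proof is in Section 5.

Both theorems rest on a substitute for Kantorovich–Rubinstein duality. Call a pair $(u,G)$ *admissible* if $G:\Omega\to[0,\sqrt d]$ is 1-Lipschitz and $u$ is Lipschitz with $\|\nabla u\|\le G^{p-1}$ almost everywhere. Here $0^0=1$.

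**Theorem 3.** *Let $\mu,\nu$ be any probability measures on $\Omega$. Let $W=W_p(\mu,\nu)$ and $C_p=3p2^p$.*

*(a) Some admissible pair satisfies*
$$W^p\le C_p\int u\,d(\mu-\nu),\qquad\int G^p\,d\mu\vee\int G^p\,d\nu\le W^p.$$

*(b) Every admissible pair satisfies*
$$\int u\,d(\mu-\nu)\le W\big(\|G\|_{L_p(\mu)}+W\big)^{p-1}.$$

## 3 Controlling the Wasserstein distance by test functions

### 3.1 Duality

*Proof of Theorem 3.* Let $\pi$ be an optimal coupling. By Kantorovich duality (Villani, 2009, Theorem 5.10), there are continuous $\phi,\psi$ with $\phi(y)+\psi(z)\le\|y-z\|^p$ everywhere and equality on $\operatorname{supp}\pi$. Define
$$G(x)=\min_{(y,z)\in\operatorname{supp}\pi}\|x-y\|\vee\|x-z\|,\qquad U(x)=\max_{y\in\Omega}\{\phi(y)-2^p\|x-y\|^p\}.$$
The function $G$ is 1-Lipschitz, and $G(y)\vee G(z)\le\|y-z\|$ on $\operatorname{supp}\pi$. This gives the two bounds on $G$. Since $\phi\le U\le-\psi$, we also have $\int U\,d(\mu-\nu)\ge W^p$.

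Fix $x$, let $y$ attain $U(x)$, and let $(y_0,z_0)$ attain $G(x)$. Then
$$\begin{aligned}2^p\|x-y\|^p&\le\phi(y)-\phi(y_0)+2^pG(x)^p\le\|y-z_0\|^p+2^pG(x)^p\\&\le2^{p-1}\|x-y\|^p+3\cdot2^{p-1}G(x)^p.\end{aligned}$$
Thus $\|x-y\|^p\le3G(x)^p$. The function $U$ is Lipschitz, and at interior points of differentiability $\|\nabla U(x)\|\le p2^p\|x-y\|^{p-1}\le C_pG(x)^{p-1}$. Taking $u=U/C_p$ proves (a).

For (b), integrate $u(y)-u(z)\le\|y-z\|(G(y)+\|y-z\|)^{p-1}$ against $\pi$ and apply Hölder's inequality. ∎

It therefore suffices to estimate the integrals $\int u\,d\mu$. The estimates need not be linear in $u$, and they may depend on $G$.

**Proposition 1.** *Suppose a statistic $T(u,G)$ is given for every admissible pair. There is an estimator $\hat\mu$ such that $W_p^p(\mu,\hat\mu)\le4C_pX$ whenever*
$$\Big|T(u,G)-\int u\,d\mu\Big|\le\frac1{4C_p}\int G^p\,d\mu+X\qquad\text{for all admissible }(u,G).$$

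*Proof.* Fix a countable set of admissible pairs that is dense in the uniform norm. Let $D(\nu)$ be the supremum over this set of
$$\Big|T(u,G)-\int u\,d\nu\Big|-\frac1{4C_p}\int G^p\,d\nu.$$
The function $D$ is lower semicontinuous on the compact space of probability measures on $\Omega$, so it has a measurable minimizer $\hat\mu$ (Brown and Purves, 1973). Since $D(\hat\mu)\le D(\mu)\le X$,
$$\int u\,d(\mu-\hat\mu)\le2X+\frac1{4C_p}\int G^p\,d(\mu+\hat\mu).$$
This holds on the dense set, and hence for all admissible pairs. Theorem 3(a) gives $W_p^p\le2C_pX+\frac12W_p^p$. ∎

### 3.2 Polynomial weights

To estimate $\int uf$, we approximate $u$ by step functions. The next result supplies the partitions when $f$ is close to a polynomial. It is proved in Appendix A.

**Proposition 2.** *Let $Q$ be a cube of side $h$, let $\sigma>0$ and $M\ge2$, and let $P$ be a polynomial with $|P|\le M\sigma$ on $Q$. Then $Q$ has a partition into at most $C\log^dM$ Borel sets with the following properties. One set $S_0$ satisfies $\int_{S_0}|P|\lesssim\sigma|Q|$. Every other set $S$ satisfies $\sup_S|P|\le2\inf_S|P|$ and*
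$$\int_S\big(|u-\langle u\rangle_S|-C_0h\gamma\big)_+^a\lesssim h^a\int_S(H-\gamma)_+^a,\qquad a\in\{1,2\},\ \gamma\ge0,\tag{3}$$
*whenever $u$ is Lipschitz, $H$ is continuous and $\|\nabla u\|\le H$. Inequality (3) also holds for $S=Q$. The constants depend only on $d$ and $k$.*

## 4 Estimation for bounded densities

### 4.1 Upper bound

We prove the upper bound of Theorem 1 together with that of Theorem 2 for $p=1$. Take $2^J\asymp n^{1/(d+2s)}$ and $T(u,G)=\int\Pi_Ju\,d\mu_n$, where $\mu_n$ is the empirical measure.

Integration along segments gives
$$u(y)-\langle u\rangle_\Omega=\int_\Omega\mathcal K(x,y)\cdot\nabla u(x)\,dx,\qquad\|\mathcal K(x,y)\|\lesssim\|x-y\|^{1-d}.$$
Let $\mathcal K_J(x,\cdot)=\Pi_J\mathcal K(x,\cdot)$, so that $\|\mathcal K_J(x,y)\|\lesssim(\|x-y\|+h_J)^{1-d}$. Set $V(x)=\int\mathcal K_J(x,\cdot)\,d(\mu_n-\mu)$. Then
$$T-\int uf=\int V\cdot\nabla u-\sum_{Q\in\mathcal Q_J}\int_Q(u-\langle u\rangle_Q)(f-\Pi_Jf).$$
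By the Poincaré inequality, (1) and $r\ge p$,
$$\Big|T-\int uf\Big|\lesssim\|\nabla u\|_{p'}\big(\|V\|_p+h_J^{1+s}\big).$$
If $p=1$, then $\|\nabla u\|_\infty\le1$. If $p>1$ and $f\ge m$, then $\|\nabla u\|_{p'}^{p'}\le m^{-1}\int G^pf$, and we apply Young's inequality. In both cases Proposition 1 yields
$$W_p(f,\hat\mu)\lesssim\|V\|_p+h_J^{1+s}.$$

We have $n\mathbb E\|V\|_2^2\le\sup_y\int\|\mathcal K_J(x,y)\|^2dx$. This is $O(1)$ for $d=1$, $O(J)$ for $d=2$, and $O(2^{J(d-2)})$ for $d\ge3$, which settles $p\le2$. For $d=2$ and $p>2$, Rosenthal's inequality and Young's convolution inequality give
$$\mathbb E\|V\|_p^p\lesssim(J/n)^{p/2}\|f\|_{p/2}^{p/2}+n^{1-p}2^{J(p-2)}\lesssim(J/n)^{p/2}.\qquad∎$$

### 4.2 Lower bound

We use the following form of Assouad's lemma.

**Lemma 1.** *Let $f_\theta$ be densities indexed by sign vectors, with squared Hellinger distance $O(1/n)$ whenever the indices differ in one coordinate. Let $\theta$ be uniform, draw the sample from $f_\theta$, and let $\theta'$ be a fresh draw from the posterior. Then $\theta'$ is uniform, $\mathbb P(\theta_i\ne\theta_i')\gtrsim1$ for every $i$, and $R_n(\{f_\theta\})\ge\frac12\mathbb EW_p(f_\theta,f_{\theta'})$.*

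*Proof.* The vectors $\theta$ and $\theta'$ have the same joint law with the sample. This gives the first claim and, by the triangle inequality, the last.

Let $\pi_i$ be the posterior probability that $\theta_i=1$. Then $\mathbb P(\theta_i\ne\theta_i')\ge\mathbb E[\pi_i\wedge(1-\pi_i)]$, which is the Bayes error for $\theta_i$. Revealing the other coordinates can only reduce this error. The resulting two-point testing problem has error bounded below (Tsybakov, 2009, Theorem 2.2). ∎

Let $d=2$. Since $W_p\ge W_1$, it suffices to treat $p=1$. Take a compactly supported orthonormal wavelet $\psi\in C^{k+1}(\mathbb R)$, and keep those functions
$$\psi_{ji}(x)=2^j\psi(2^jx_1-i_1)\psi(2^jx_2-i_2)$$
that are supported inside the open square. There are $\asymp4^j$ of them for each $j\ge j_0$. Let $N\asymp\log n$ be the largest integer with $2^{N(k+2)}\le n^{1/4}$, and set
$$f_\theta=1+n^{-1/2}\sum_{j=j_0}^N\sum_i\theta_{ji}\psi_{ji},\qquad U_\theta=\sum_{j=j_0}^N4^{-j}\sum_i\theta_{ji}\psi_{ji}.$$
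Since $\|f_\theta-1\|_{C^{k+1}}\lesssim n^{-1/4}$, these densities lie in $\mathcal B^s_{r,q}(L;m)$, and Lemma 1 applies.

Write $f_\theta-1=\partial_1V_\theta$ with $V_\theta$ compactly supported in the square. Independence of the signs gives $\mathbb E\|V_\theta\|_2^2\lesssim N/n$. The gradients $4^{-j}\nabla\psi_{ji}$ are bounded, and their supports have bounded overlap at each level. Khintchine's inequality therefore gives $\mathbb E\|\nabla U_\theta\|_4^4\lesssim N^2$.

The same bounds hold for $\theta'$. Thus $u=U_\theta-U_{\theta'}$ satisfies $\mathbb E\|\nabla u\|_4^4\lesssim N^2$, while by orthonormality
$$\mathbb E\int u(f_\theta-f_{\theta'})=n^{-1/2}\sum_{j,i}4^{-j}\,\mathbb E(\theta_{ji}-\theta'_{ji})^2\gtrsim Nn^{-1/2}.$$

For $\lambda>0$ there is a $C\lambda$-Lipschitz function $u_\lambda$ that equals $u$ wherever the Hardy–Littlewood maximal function of $\|\nabla u\|$ is at most $\lambda$ (Evans and Gariepy, 1992, Section 6.6). The $L_4$ maximal inequality gives
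$$\|\nabla(u-u_\lambda)\|_2^2\lesssim\lambda^{-2}\|\nabla u\|_4^4.$$
We test $W_1$ with $u_\lambda$, integrate the term involving $u-u_\lambda$ by parts, and apply Cauchy–Schwarz:
$$C\lambda\,\mathbb EW_1(f_\theta,f_{\theta'})\ge cNn^{-1/2}-C\frac N\lambda\sqrt{\frac Nn}.$$
Choosing $\lambda$ to be a large multiple of $\sqrt N$ gives $\mathbb EW_1(f_\theta,f_{\theta'})\gtrsim\sqrt{N/n}$. This completes the proof of Theorem 1, and of Theorem 2 for $(d,p)=(2,1)$. ∎

## 5 General smooth densities

The same quantities govern both bounds. Given amplitudes $\sigma_j>0$, put
$$m_j=\sigma_jh_j^d,\qquad t_j=\frac1{nm_j},$$
$$a_j=h_j^p\sigma_jt_j^{p-1},\qquad b_j=h_j^p\sigma_jt_j^{1/2},\qquad c_j=h_j^{1-d/2}n^{-1/2}.$$

Suppose that $\sigma_j=\Lambda h_j^s$. Let $J$ and $J_*$ be the largest integers with $2^{J(d+s)}\le n\Lambda$ and $2^{J_*(d+2s)}\le n\Lambda^2$. Then $t_j\le1$ for $j\le J$, and
$$\begin{gathered}a_{J_*}\asymp c_{J_*}^p\asymp\Lambda^{p-2p\alpha_1}n^{-p\alpha_1},\qquad b_0=\Lambda^{1/2}n^{-p\alpha_3},\\a_J\asymp b_J\asymp h_J^p\sigma_J\asymp\Lambda^{1-p\alpha_2}n^{-p\alpha_2}.\end{gathered}\tag{4}$$
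The sequences $(a_j)$ and $(b_j)$ are geometric. The first is constant exactly when $\alpha_2=\alpha_1$, and the second exactly when $\alpha_2=\alpha_3$.

### 5.1 Lower bounds

We run variants of the constructions of Niles-Weed and Berthet at several scales at once.

Let $\mathcal J$ be a set of $N$ levels, where $N=1$ unless the parameters are critical and $q>r$. In that case take
$$\mathcal J=\{j:n^{\eta_1}\le2^j\le n^{\eta_2}\},\qquad\frac1{d+2s}<\eta_1<\eta_2<\frac1{d+s},$$
so that $N\asymp\log n$. Set $\Lambda=cN^{(1/r-1/q)_+}$ with $c$ small, and $\sigma_j=\Lambda h_j^s$.

Choose dyadic cubes $D_j$, $j\in\mathcal J$, of common side $\asymp N^{-1/d}$, whose concentric triples $3D_j$ are disjoint and lie in $[0,\frac12]^d$. Every level we use has $t_j\le1$ and $h_j$ at most this side.

Fix smooth functions $0\le\varphi^\pm\le1$ with equal positive integrals and disjoint compact supports in $(0,1)^d$. Let $\varphi_Q^\pm$ be their copies on $Q$, obtained by an affine change of variables. Let $0\le\chi_j\le1$ be a rescaled smooth cutoff, equal to $1$ on $D_j$ and supported in $3D_j$. Summing over $j\in\mathcal J$ and over $Q\in\mathcal Q_j$ contained in $D_j$, consider the two families
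$$\begin{aligned}\text{(I)}\quad&\sum_{j,Q}\sigma_j\big[(1+\theta_Qt_j^{1/2})\varphi_Q^++(1-\theta_Qt_j^{1/2})\varphi_Q^-\big],\\\text{(II)}\quad&\sum_j\frac{\sigma_j}{t_j}\chi_j+\sum_{j,Q}\sigma_j\theta_Q(\varphi_Q^+-\varphi_Q^-).\end{aligned}$$

When $N=1$, we use (I) with $j$ a large constant, (I) with $j=J$, and (II) with $j=J_*+C$. In every use of (II), the background $\sum_j(\sigma_j/t_j)\chi_j$ has small $C^{k+1}$ norm, because $\sigma_j/t_j=n\Lambda^2h_j^{d+2s}$. All these functions are nonnegative, and their mass is less than $1$ and independent of $\theta$. We complete each to a density $f_\theta$ by adding a multiple of a fixed smooth bump supported in $[\frac34,1]^d$.

Let $F_j$ be the sum over $Q$ at level $j$. Its derivatives of order $l\le k+1$ are $O(\sigma_j2^{jl})$, and its support has volume $O(1/N)$. Hence
$$2^{is}\omega_{k+1}(F_j,2^{-i})_r\lesssim\Lambda N^{-1/r}\big(2^{(i-j)s}\wedge2^{(j-i)(k+1-s)}\big).$$
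It follows that $\|\sum_jF_j\|_{\mathcal B^s_{r,q}}\lesssim\Lambda N^{1/q-1/r}\lesssim1$, so $f_\theta\in\mathcal B^s_{r,q}(L)$ for large $L$. In both families, changing one sign costs $O(m_jt_j)=O(1/n)$ in squared Hellinger distance, so Lemma 1 applies.

Give $Q\in\mathcal Q_j$ the weight $|Q|b_j$ in (I) and $|Q|a_j$ in (II). Let $\Sigma$ be the total weight, and let $\Delta\le\Sigma$ be the weight of $\{Q:\theta_Q\ne\theta_Q'\}$. We claim that
$$W_p(f_\theta,f_{\theta'})\gtrsim\Delta\,\Sigma^{1/p-1}.\tag{5}$$

In (I), if $\theta_Q\ne\theta'_Q$, any coupling moves mass $\gtrsim m_jt_j^{1/2}$ out of one of the two bumps in $Q$, over a distance $\gtrsim h_j$. Thus $W_p^p\gtrsim\Delta$, which implies (5).

In (II), use the admissible pair
$$u=c\sum_{\theta_Q\ne\theta'_Q}\theta_Qh_j^pt_j^{p-1}(\varphi_Q^+-\varphi_Q^-),\qquad G=\max_{j\in\mathcal J}\big(h_jt_j-\operatorname{dist}(\cdot,D_j)\big)_+.$$
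It satisfies $\int u(f_\theta-f_{\theta'})\asymp\Delta$ and $\int G^pf_\theta\lesssim\Sigma$. If $W_p^p\le\Sigma$, Theorem 3(b) gives (5). Otherwise (5) is trivial.

Lemma 1 and (5) give $R_n\gtrsim\Sigma^{1/p}$. By (4), the three choices with $N=1$ yield $n^{-\alpha_3}$, $n^{-\alpha_2}$ and $n^{-\alpha_1}$. In the critical case with $q>r$, use (I) if $\alpha_2=\alpha_3$ and (II) otherwise. The relevant sequence is constant, so $\Sigma^{1/p}\asymp\Lambda^{1/p-\alpha}n^{-\alpha}$. This proves the lower bound of Theorem 2. ∎

### 5.2 Upper bounds

The case $p=1$ was treated in Section 4.1. For $p>1$ we use the following bound, proved in Appendix B. It involves the maxima of $a_j$ and $b_j$ instead of their sums, and this is what makes it sharp at critical parameters.

**Proposition 3.** *Let $p>1$ and $1\le J_0\le J$, with $J_0=J$ if $p\ge2$. Suppose that $\sigma_0\ge1$, that $2^{-2s}\le\sigma_{j+1}/\sigma_j\le2^{-s/2}$ for $j<J$, and that $t_J\le1$. Set*
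$$\mathcal R=h_J^p\sigma_J+\max_{j\le J}b_j+\mathbf 1_{\{p<2\}}\Big[\max_{J_0\le j\le J}a_j+\Big(\sum_{j<J_0}c_j\Big)^p\Big].$$
*There is an estimator based on $3n$ observations with $\mathbb EW_p^p(f,\hat\mu)\le C(d,s,p)\mathcal R$ for every density $f$ that admits functions $\beta_j\ge0$ satisfying*
$$|f-\Pi_jf|\le\sigma_j(1+\beta_j)\quad(0\le j\le J),\qquad\sum_{j\le J}\int\beta_j\le1.\tag{6}$$

*Proof of the upper bound of Theorem 2 for $p>1$.* We take $J$ and $J_*$ as in (4), and $J_0=J_*$ if $p<2$. The sum $\sum_{j<J_*}c_j$ is $O(c_{J_*})$ when $d\ge3$. When $d\le2$ it is $O(n^{-1/2}\log n)$, which is $o(n^{-\alpha_3})$.

In the critical case, take $\sigma_j=\Lambda h_j^s$ with $\Lambda=C(\log n)^{(1/r-1/q)_+}$. If $r=\infty$, then (6) holds with $\beta_j=0$. Otherwise it holds with $\beta_j=(|f-\Pi_jf|/\sigma_j)^r$, by (1) and Hölder's inequality over the $O(\log n)$ levels. By (4), $\mathcal R\lesssim\Lambda^{1-p\alpha}n^{-p\alpha}$.

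In the noncritical case, define $J$ and $J_*$ using $\Lambda=1$, and take
$$\sigma_j=Ch_j^s\,2^{\eta\operatorname{dist}(j,\{0,J_*,J\})}$$
with $\eta>0$ small and $C=C(\eta)$ large. Then (6) holds with $\beta_j=|f-\Pi_jf|/\sigma_j$. Without the last factor in $\sigma_j$, each of $(b_j)_{j\le J}$ and $(a_j)_{J_*\le j\le J}$ behaves in one of two ways. It either decays geometrically from an endpoint value $O(n^{-p\alpha})$, or is constant and smaller than $n^{-p\alpha}$ by a power of $n$. For small $\eta$ we therefore still have $\mathcal R\lesssim n^{-p\alpha}$. ∎

## Appendix A. Proof of Proposition 2

By scaling, assume $Q=[0,1]^d$. A *cell* is the image of $(0,1)^d$ under a $C^1$ diffeomorphism $\Phi$ with $\|D\Phi\|\le C$ and $\sup|\det D\Phi|\le C\inf|\det D\Phi|$.

Every cell satisfies (3). Indeed, for $y,z\in(0,1)^d$,
$$|u(\Phi y)-u(\Phi z)|\le C_0\gamma+C_0\int_0^1(H-\gamma)_+\big(\Phi(y+\tau(z-y))\big)\,d\tau.$$
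Average over $z$ with weight $|\det D\Phi|$ and apply Jensen's inequality. Then integrate over $y$, using $\iint F(y+\tau(z-y))\,dy\,dz\le2^d\int F$ for $F\ge0$. Since the Jacobian is constant up to a bounded factor, (3) follows.

A semialgebraic set has *bounded complexity* if it is described by boundedly many polynomial inequalities of bounded degree. We use two standard facts (van den Dries, 1998, Chapters 2, 3 and 7).

- First-order definitions of bounded length preserve bounded complexity.
- Up to a null set, a subset of $(0,1)^d$ of bounded complexity is a disjoint union of boundedly many bands $\{(x,y):x\in U,\ \phi_0(x)<y<\phi_1(x)\}$. Here $U$ is open, the functions $0\le\phi_0<\phi_1\le1$ are $C^1$, and all have bounded complexity.

**Lemma A.1.** *Let $A\subseteq(0,1)^d$ have bounded complexity and let $0<\eta\le\frac12$. Then $A$ contains $O(\log^{d-1}(1/\eta))$ disjoint cells that cover it up to measure $O(\eta)$. All constants depend only on $d$ and the complexity bound.*

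*Proof.* We induct on $d$. For $d=1$, the set $A$ is a bounded union of intervals and points. For $d>1$, we may assume that $A$ is a band.

Let $F(x)=(x,\phi_0(x),\phi_1(x))$, and let $F_I$ denote a selection of $d-1$ of its coordinates. Partition $U$ according to which $I$ maximizes $|\det DF_I|$. This maximum is at least $1$. On the interior of each part, the fibres of $F_I$ are discrete, and hence of bounded cardinality. Ordering each fibre lexicographically splits the part into boundedly many sets on which $F_I$ is injective. Passing to interiors loses only null sets.

We may thus assume that $F_I$ is a diffeomorphism from $U$ onto an open set $V\subseteq(0,1)^{d-1}$, with inverse $\Psi$. By Cramer's rule and the choice of $I$, the entries of $D(F\circ\Psi)$ are bounded by $1$. Therefore
$$\Theta(z,\tau)=\big(\Psi z,\ (1-\tau)\phi_0(\Psi z)+\tau\phi_1(\Psi z)\big)$$
is a diffeomorphism from $V\times(0,1)$ onto the band, with bounded derivative. Its Jacobian
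$$w(z)=|\det D\Psi(z)|\,(\phi_1-\phi_0)(\Psi z)\le1$$
does not depend on $\tau$ and has bounded complexity.

Apply the induction hypothesis to $V_i=\{2^{-i-1}<w\le2^{-i}\}$ for $0\le i\le\log_2(1/\eta)$. If $S\subseteq V_i$ is a cell, then so is $\Theta(S\times(0,1))$. The uncovered part of the band has measure at most $\eta+\sum_i2^{-i}O(\eta)$. ∎

To finish, apply Lemma A.1 with $\eta=1/M$ to the sets $\{2^i\sigma<|P|\le2^{i+1}\sigma\}$, $0\le i\le\log_2M$. Let $S_0$ be the complement of all the resulting cells. Then
$$\int_{S_0}|P|\lesssim\sigma+\sum_i2^i\sigma/M\lesssim\sigma.\qquad∎$$

## Appendix B. An upper bound for densities not bounded below

We prove Proposition 3. Constants here depend only on $d,s,p$. Unless stated otherwise, cubes are dyadic of level less than $J$, and $j$ denotes the level of the cube under discussion.

The sequence $t_j\le1$ increases at least geometrically, so $\sum_jt_j^\eta\lesssim1$ for each fixed $\eta>0$. We will repeatedly use the identities
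$$h_j^p\sqrt{m_j/n}=b_jh_j^d,\qquad h_j^{p-d}/n=b_jt_j^{1/2}.\tag{7}$$

### B.1 Few cubes are singular

Let $P_Q$ be the polynomial that equals $\Pi_jf$ on $Q$, and put
$$\overline P_Q=\sup_Q|P_Q|,\quad\underline P_Q=\inf_Q|P_Q|,\quad\beta_Q=\langle\beta_j\rangle_Q,\quad M_Q=2+\mu(Q)/m_j.$$
Note that $\mu(Q)\le|Q|\overline P_Q\lesssim\mu(Q)$. Call $Q$ *singular* if $\overline P_Q>K(\underline P_Q+\sigma_j)$, where $K\ge10$ is a sufficiently large constant.

**Lemma B.1.** *Summing over all levels, $\sum_{Q\text{ singular}}|Q|\log^{2d}M_Q\lesssim1$.*

*Proof.* Let $\mathcal C(A)$ be the set of cubes with $A\le\overline P_Q/\sigma_j<2A$. We first show that, for $A$ above a constant,
$$\sum_{Q\in\mathcal C(A)}|Q|\lesssim1.\tag{8}$$
By (2), $|P_Q|\asymp A\sigma_j$ on half of each such cube. At each point $x$ of that half, either $\beta_j(x)\ge1$, or $f(x)\asymp A\sigma_j$ by (6). The first alternative has total measure at most $1$, summed over $j$. For a given $x$, the second holds for $O(1)$ levels. This proves (8).

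Now consider the singular cubes $Q\in\mathcal C(A)$, where necessarily $A\ge K/2$. Put
$$l=\Big\lfloor\frac{\log_2A}{2(d+2s)}\Big\rfloor.$$
Since $A\lesssim1/m_j\le2^{j(d+2s)}$, we have $j\ge l$. Let $R\in\mathcal Q_{j-l}$ contain $Q$, and note that $\sigma_{j-l}\le A^{1/2}\sigma_j$.

By (6), the cubes with $\langle\beta_{j-l}\rangle_Q>A^{1/4}$ have total volume at most $A^{-1/4}$. For the others,
$$\sup_Q|P_Q-P_R|\lesssim\langle|f-P_R|\rangle_Q\lesssim A^{3/4}\sigma_j,$$
so $\sup_Q|P_Q-P_R|\le\overline P_Q/10$. As $Q$ is singular, the oscillation of $|P_R|$ on $Q$ is then at least $\frac12\sup_Q|P_R|$. That oscillation is also $O(2^{-l}\overline P_R)$. Hence $Q\subseteq\{|P_R|\le C2^{-l}\overline P_R\}$. By (2), these cubes fill a fraction $O(2^{-l/k})$ of $R$.

Moreover, $\frac12A^{1/2}\le\overline P_R/\sigma_{j-l}\le C2^{lk}A$. By (8), the cubes $R$ that arise have total volume $O(\log A)$. The singular cubes in $\mathcal C(A)$ thus have total volume $O(A^{-c})$. Since $M_Q\lesssim A$ on $\mathcal C(A)$, summing over dyadic $A$ proves the lemma. ∎

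### B.2 Preliminary estimators

Split the data into three samples of size $n$, with empirical measures $\mu_n'$, $\mu_n''$ and $\mu_n$.

The first sample locates the singular cubes. Define the polynomial $\tilde P_Q$ by $\int_Q\tilde P_QP=\int_QP\,d\mu_n'$ for all polynomials $P$. Call $Q$ *flagged* if
$$\sup_Q|\tilde P_Q|>4K\big(\inf_Q|\tilde P_Q|+\sigma_j\big).$$
For large $K$ the root $\Omega$ is never flagged, because $|\tilde P_\Omega|\lesssim1\le\sigma_0$.

Let $e_Q=\sup_Q|\tilde P_Q-P_Q|$. Expanding in an orthonormal basis gives $\mathbb Ee_Q^2\lesssim\mu(Q)/(n|Q|^2)\le M_Q\sigma_j^2t_j$. Therefore
$$\Gamma_Q:=\beta_Q+\frac{e_Q^2}{M_Q\sigma_j^2}\qquad\text{satisfies}\qquad\mathbb E\sum_Q|Q|\Gamma_Q\lesssim1.\tag{9}$$

Call $Q$ *reliable* if $e_Q\le M_Q\sigma_j/(32K)$. This implies $e_Q\le(\overline P_Q+\sigma_j)/(16K)$. From the definitions and the triangle inequality,
$$\begin{aligned}&Q\text{ unreliable}&&\Rightarrow\quad M_Q\lesssim\Gamma_Q,\\&Q\text{ reliable and flagged}&&\Rightarrow\quad Q\text{ is singular},\\&Q\text{ reliable and not flagged}&&\Rightarrow\quad\overline P_Q\le7K(\underline P_Q+\sigma_j).\end{aligned}\tag{10}$$

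Put $\hat M_Q=2+\lceil\sup_Q|\tilde P_Q|/\sigma_j\rceil$, so that $\hat M_Q\lesssim M_Q+\Gamma_Q$. Take a $\sigma_j$-net, in the uniform norm on $Q$, of the polynomials bounded by $2\hat M_Q\sigma_j$. We choose it to contain $0$ and to have at most $\hat M_Q^C$ elements. Let $\mathcal W_Q$ be the set of absolute values of its elements.

Some $w_0\in\mathcal W_Q$, depending only on $f$ and the first sample, satisfies
$$\|f-w_0\|_{L_1(Q)}\lesssim m_j(1+\Gamma_Q).$$
To see this, approximate $P_Q$ if $Q$ is reliable, and take $w_0=0$ otherwise. The second sample selects an element of $\mathcal W_Q$.

**Lemma B.2.** *There are an estimator $w_Q\in\mathcal W_Q$, based on the first two samples, and a random variable $\xi_Q\ge0$ with $\mathbb E[\xi_Q\mid\mu_n']\lesssim m_j(\Gamma_Q+\log M_Q)$, such that every bounded $v$ on $Q$ satisfies*
$$\int_Qv^2f\le3\int_Qv^2w_Q+4\xi_Q\|v\|_\infty^2,\qquad\int_Qv^2w_Q\le3\int_Qv^2f+4\xi_Q\|v\|_\infty^2,\tag{11}$$
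$$\Big|\int_Qv(f-w_Q)\Big|\lesssim\sqrt{t_j\xi_Q}\,\|v\|_{L_2(\mu)}+\xi_Q\|v\|_\infty.\tag{12}$$

*Proof.* Write $t=t_j$. For $w,w'\in\mathcal W_Q$, let $v_{ww'}$ be the pointwise maximizer of $v(w-w')-tv^2(w+w')$ over $v\in[-1,1]$, taken to be $0$ where $w+w'=0$. Then $v_{w'w}=-v_{ww'}$. Let $w_Q$ minimize
$$D(w)=\max_{w'\in\mathcal W_Q}\Big\{\int_Qv_{ww'}\,(w\,dx-d\mu_n'')-t\int_Qv_{ww'}^2w\Big\}\ge0.$$
For $|v|\le1$ we obtain
$$\Big|\int_Qv(w_Q-w_0)\Big|-t\int_Qv^2(w_Q+w_0)\le D(w_Q)+D(w_0)\le2D(w_0).$$
With $\xi_Q=2D(w_0)+2\|f-w_0\|_{L_1(Q)}$, this gives
$$\Big|\int_Qv(f-w_Q)\Big|\le t\int_Qv^2(f+w_Q)+\xi_Q\qquad(|v|\le1).$$
Applying this to $v^2/(2\|v\|_\infty^2)$ gives (11). Applying it to $v/\lambda$, with $\lambda=\|v\|_\infty+\|v\|_{L_2(\mu)}\sqrt{t/\xi_Q}$, and using (11) gives (12). If $\xi_Q=0$, let $\lambda\to\infty$ instead.

It remains to bound $D(w_0)$. For fixed $|v|\le1$, the inequality $e^x\le1+x+x^2$ on $[-1,1]$ shows that
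$$\mathbb E\exp\Big(nt\Big[\int_Qv\,d(\mu-\mu_n'')-t\int_Qv^2\,d\mu\Big]\Big)\le1.$$
Since $nt=1/m_j$, it follows that $\mathbb E[D(w_0)\mid\mu_n']\le2\|f-w_0\|_{L_1(Q)}+m_j\log|\mathcal W_Q|$. ∎

For flagged $Q$, let $\mathcal P_Q$ be the partition that Proposition 2 provides for $w_Q$, with $\sigma=\sigma_j$ and $M=2\hat M_Q$. For all other cubes, including those of level $J$, let $\mathcal P_Q=\{Q\}$.

For a cube $R$, let $\mathcal S_R$ be the common refinement of $\mathcal P_R$ and the partitions of its children. It depends only on the first two samples.

### B.3 The statistic

Fix an admissible pair $(u,G)$. Let $g_j=0$ for $j<J_0$ and $g_j=h_jt_j$ for $J_0\le j<J$. Put
$$H=G^{p-1},\qquad H_j=H\mathbf 1_{\{G\ge g_j\}},\qquad\gamma_j=g_j^{p-1},\qquad\lambda_j=C_0h_j\gamma_j.$$
The nonzero $g_j$ increase at least geometrically. Also
$$(H-\gamma_j)_+\le H_j,\qquad H_{j+1}\le H_j,\qquad\lambda_j\sigma_j\lesssim\mathcal R.$$

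Call $Q$ *flat* if $\inf_QG\ge h_j$. Children of flat cubes are flat. Since $G$ is 1-Lipschitz:

- on a flat cube, $\sup G\lesssim\inf G$ and $H_j=H\ge\gamma_j$;
- on any other cube, $G\le(1+\sqrt d)h_j$ and $u$ has oscillation $O(h_j^p)$.

Call $Q$ *split* if it is flagged and not flat.

We define a step function $u_j$ and a small correction $z_j$ on each $Q\in\mathcal Q_j$. If $Q$ is split, set $u_j=\langle u\rangle_S$ on each $S\in\mathcal P_Q\setminus\{S_0\}$. Everywhere else set $u_j=\langle u\rangle_Q$. If $Q$ is split or $\langle H_j\rangle_Q<\gamma_j$, let $z_j$ be $u-u_j$ clipped to $[-\lambda_j,\lambda_j]$. Otherwise let $z_j=0$. Finally, set
$$\rho_j=u-u_j-z_j\quad(j<J),\qquad\rho_J=0.$$

If $Q$ is not split, then
$$\int_Q|\rho_j|^a\lesssim h_j^a\int_QH_j^a,\qquad a\in\{1,2\}.\tag{13}$$
When $\langle H_j\rangle_Q<\gamma_j$, this is (3) with $\gamma=\gamma_j$. Otherwise it follows from (3) with $\gamma=0$, since $H\le H_j+\langle H_j\rangle_Q$.

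For $R\in\mathcal Q_j$, let $v_R=(\rho_j-\rho_{j+1})\mathbf 1_R$. Since $\rho_0=u-\langle u\rangle_\Omega$, we have $u=\langle u\rangle_\Omega+\sum_Rv_R$. We set
$$T(u,G)=\langle u\rangle_\Omega+\sum_RT_R,$$
where $T_R$ estimates $\int v_Rf$ as follows.

Let $R^+$ consist of $R$ and, if $j+1<J$, its children. Call $R$ *plain* if no cube of $R^+$ is split. Define
$$T_R=\begin{cases}\displaystyle\int\Pi_{j+1}v_R\,d\mu_n&\text{if $R$ is plain},\\[8pt]\displaystyle\int_Rv_R^\circ\,d\mu_n+\int_R(v_R-v_R^\circ)w_R&\text{otherwise.}\end{cases}$$
Here $v_R^\circ$ equals, on each $S\in\mathcal S_R$, the point of $[\inf_Sv_R,\sup_Sv_R]$ nearest to $0$. Thus $|v_R^\circ|\le|v_R|$ and $|v_R-v_R^\circ|\le|v_R|$.

Write $\mathcal G=\int G^pf$. Call a quantity *controlled* if, for every $\varepsilon\in(0,1)$, it is at most $C\varepsilon\mathcal G+X_\varepsilon$, where $X_\varepsilon$ does not depend on $(u,G)$ and $\mathbb EX_\varepsilon\le C_\varepsilon\mathcal R$. By Proposition 1, it suffices to prove that $\sum_R|T_R-\int v_Rf|$ is controlled.

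We will use the next lemma twice. Let $\tilde H_j=H_j\mathbf 1_{\{G\le(1+\sqrt d)h_j\}}$.

**Lemma B.3.** *If the variables $U_j\ge0$ do not depend on $(u,G)$ and $\mathbb EU_j^2\lesssim1$, then $\sum_{j<J_0}c_jU_j\|\tilde H_j\|_{L_2(\mu)}$ is controlled.*

*Proof.* If $p\ge2$, then $\|\tilde H_j\|_{L_2(\mu)}^2\lesssim h_j^{p-2}\mathcal G$. By (7), the sum is at most $C\sqrt{\mathcal G\mathcal R}\sum_jt_j^{1/4}U_j$.

If $p<2$, Jensen's inequality gives $\|H\|_{L_2(\mu)}\le\mathcal G^{1/p'}$, and the sum is at most $\mathcal G^{1/p'}\sum_{j<J_0}c_jU_j$.

In both cases, Young's and Minkowski's inequalities finish the proof. ∎

### B.4 Cubes that are not plain

Every cube $Q$ satisfies
$$\int_Q\rho_j^2f\lesssim h_j^2\int_QH_j^2f+h_j^{2p}\big(\xi_Q+m_j(1+\Gamma_Q)\big).\tag{14}$$
If $Q$ is flat, this holds because $|\rho_j|\lesssim h_jH_j$ pointwise. Otherwise $|\rho_j|+h_jH\lesssim h_j^p$ on $Q$, and there are three possibilities.

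- If $Q$ is split, Proposition 2 gives $\int_Q\rho_j^2w_Q\lesssim h_j^2\int_QH_j^2w_Q+h_j^{2p}m_j$. Apply (11) to both sides.
- If $Q$ is reliable and not flagged, then $f\le\overline P_Q+|f-P_Q|$ and, by (10), $\overline P_Q\lesssim f+|f-P_Q|+\sigma_j$ on $Q$. Combine these with (13) and (6).
- If $Q$ is unreliable, use $\mu(Q)\lesssim m_j\Gamma_Q$.

Define
$$Z_R=n\sum_{S\in\mathcal S_R:\,\mu(S)>0}\frac{(\mu_n(S)-\mu(S))^2}{\mu(S)}.$$
Let $Y_R=1+Z_R+\sum_{Q\in R^+}(\Gamma_Q+\xi_Q/m_j)$ if $R^+$ contains a flagged cube, and $Y_R=0$ otherwise. These variables do not depend on $(u,G)$. We claim that
$$\mathbb E\sum_R|R|Y_R\lesssim1.\tag{15}$$

Let $Q\in R^+$ be flagged. Since
$$\mu(R)\lesssim\int_Q|P_R|\le\mu(Q)+m_j(1+\beta_R),$$
every $Q'\in R^+$ has $M_{Q'}\lesssim M_Q+\beta_R$. Given the first two samples, the mean of $Z_R$ is at most $|\mathcal S_R|\lesssim\max_{Q'\in R^+}\log^{2d}\hat M_{Q'}$. Together with Lemma B.2, this yields
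$$\mathbb E[Y_R\mid\mu_n']\lesssim\log^{2d}M_Q+\sum_{Q'\in R^+}\Gamma_{Q'}.$$
By (10), either $Q$ is singular or $\log^{2d}M_Q\lesssim\Gamma_Q$. So (15) follows from Lemma B.1 and (9).

Now suppose that $R$ is not plain. In particular it is not flat. The oscillation of $v_R$ on each $S\in\mathcal S_R$ is at most $2(\lambda_j+\lambda_{j+1})$ if $j+1<J$, and $O(h_J^p)$ if $j+1=J$. In both cases $\|v_R-v_R^\circ\|_\infty\lesssim\mathcal R/\sigma_j$.

Apply Cauchy–Schwarz to the first term of $T_R$ and (12) to the second. Then use (14) and (7):
$$\begin{aligned}\Big|T_R-\int v_Rf\Big|&\lesssim\|v_R\|_{L_2(\mu)}\sqrt{Y_R/n}+\mathcal R|R|Y_R\\&\lesssim h_j\Big(\int_R\tilde H_j^2f\Big)^{1/2}\sqrt{Y_R/n}+\mathcal R|R|Y_R.\end{aligned}$$
The sum of the last terms is controlled by (15). The first terms sum to at most
$$\sum_jc_jU_j\|\tilde H_j\|_{L_2(\mu)},\qquad U_j^2=\sum_{R\in\mathcal Q_j}|R|Y_R.$$
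Lemma B.3 handles $j<J_0$. The levels $j\ge J_0$ occur only if $p<2$, and there $c_j^2=a_jg_j^{2-p}\le\mathcal Rg_j^{2-p}$. Their contribution is at most
$$\varepsilon\int\sum_{j\ge J_0}g_j^{2-p}H_j^2\,f+\varepsilon^{-1}\mathcal R\sum_jU_j^2.$$
Geometric summation gives $\sum_jg_j^{2-p}H_j^2\lesssim G^p$, so this is controlled by (15).

### B.5 Bias on plain cubes

For plain $R$,
$$T_R-\int v_Rf=\int\Pi_{j+1}v_R\,d(\mu_n-\mu)-\int_Rv_R(f-\Pi_{j+1}f).\tag{16}$$
We first bound the second term.

If $j+1=J$, then $|v_R|\lesssim h_j^p+h_j\inf_RH\lesssim\varepsilon\inf_RG^p+C_\varepsilon h_J^p$. Since $\|f-\Pi_Jf\|_{L_1(R)}\lesssim\mu(R)$ and $\|f-\Pi_Jf\|_1\le2\sigma_J$, these cubes contribute at most $C\varepsilon\mathcal G+C_\varepsilon h_J^p\sigma_J$.

If $j+1<J$, then $v_R-(z_{j+1}-z_j)$ is constant on each child of $R$, so it is orthogonal to $f-\Pi_{j+1}f$. By (6), the term is at most
$$\sigma_{j+1}\int_R(|z_j|+|z_{j+1}|)+C\mathcal R\int_R\beta_{j+1}.$$
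The second part sums to $O(\mathcal R)$.

For the first part, let $\mathcal D$ be the family of cubes with $\langle H\rangle_Q<2\gamma_j$. On a cube $Q$ that is not split, $z_j$ vanishes unless $Q\in\mathcal D$. In that case
$$\sigma_j\int_Q|z_j|\lesssim\sigma_jh_j\int_QH\le\frac{\mathcal R}{\gamma_j}\int_QH.$$
If $Q^*\in\mathcal Q_i$ is maximal in $\mathcal D$, then
$$\sum_{Q\subseteq Q^*}\gamma_j^{-1}\int_QH\lesssim\gamma_i^{-1}\int_{Q^*}H\le2|Q^*|.$$
The maximal cubes are disjoint, so the first part also sums to $O(\mathcal R)$.

### B.6 Fluctuations on plain cubes

Let $N_R$ be the supremum of $|\int_RP\,d(\mu_n-\mu)|$ over functions $|P|\le1$ that are polynomial on each child of $R$. Then $N_R\le(\mu+\mu_n)(R)$ and $\mathbb EN_R^2\lesssim\mu(R)/n$.

Define $\zeta_j=N_R/\sqrt{M_Rm_j/n}$ on $R\in\mathcal Q_j$. Since $nm_j\ge1$, Rosenthal's inequality shows that every fixed moment of $\zeta_j(x)$ is bounded, uniformly in $j$ and $x$.

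By (13), the absolute value of the first term of (16) is at most a constant times
$$E_R:=h_j\langle H_j\rangle_RN_R.$$
We show that $\sum_RE_R$ is controlled in each of four cases, which together cover all plain cubes.

**Case 1: $R$ is flat.** Put $\chi_R=N_R^2/(\mu+\mu_n)(R)$, with $0/0=0$, so that $\mathbb E\chi_R\lesssim1/n$. Let $g=\inf_RG\ge h_j$ and $\varepsilon_j=\varepsilon t_j^{1/(4p)}$. Then
$$E_R\lesssim h_jg^{p-1}N_R\le\varepsilon_jg^p(\mu+\mu_n)(R)+\varepsilon_j^{-p}h_j^p\chi_R.$$
Indeed, if the first term on the right does not suffice, then $g\le h_j/\varepsilon_j$ and $N_R\le\chi_R/\varepsilon_j$.

By (7), the sum of the second terms has mean at most $C\varepsilon^{-p}\mathcal R\sum_jt_j^{1/4}$. The first terms sum to at most $C\varepsilon\int_FG^p\,d(\mu+\mu_n)$, where $F$ is the union of the flat cubes.

On a maximal flat cube we have $G\asymp h_j$. Moreover, $\mu_n(R)\le3\mu(R)+4\chi_R$ always holds. Hence
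$$\int_FG^p\,d\mu_n\lesssim\mathcal G+\sum_Rh_j^p\chi_R,$$
where the sum is over all cubes. So this case is controlled.

**Case 2: $R$ is unreliable and not flat.** Here $E_R\lesssim h_j^pN_R$. By independence of the samples, (7) and (10),
$$\mathbb E\big[h_j^pN_R\mathbf 1_{\{R\text{ unreliable}\}}\big]\lesssim\mathcal R|R|\,\mathbb E\Gamma_R.$$
Now apply (9).

**Case 3: $R$ is not flat and $\mu(R)\le56Km_j$.** We have the two bounds
$$E_R\lesssim h_j^pN_R,\qquad E_R\lesssim\mathcal Rh_j^{1-p}\int_R\zeta_jH.\tag{17}$$
The first alone would give $\sum_jb_j$ and lose a logarithm. To avoid this, we use the fact that $G$ can be large at little cost only where $\mu$ is nearly empty.

Let $i$ be the first level with $h_i^p\sigma_i\le\mathcal R$. For $j\ge i$, the first bound in (17) has total mean at most $C\sum_{j\ge i}b_j\le C\sum_{j\ge i}h_j^p\sigma_j\lesssim\mathcal R$. We may therefore assume $j<i$. Then $i\ge1$, and $\tau:=\sigma_i$ satisfies $h_i^p\tau\asymp\mathcal R$.

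A *hole* is a maximal dyadic cube $Q$, of any level, with $\mu(Q)<\tau|Q|$. The holes have total mass at most $\tau$. For the cubes $R$ contained in a hole, Cauchy–Schwarz shows that the first bound in (17) has total mean at most
$$C\sum_{j<i}h_j^p\sqrt{h_j^{-d}\tau/n}=C\sum_{j<i}b_j\sqrt{\tau/\sigma_j}\lesssim\mathcal R.$$

It remains to treat the cubes not contained in a hole, so assume that $\Omega$ is not a hole. On each hole, let $\delta$ be its side and let $\underline G$ be the minimum of $G$ on the closure of its parent. Off the holes, set $\delta=0$ and $\underline G=G$. Then
$$G\le\underline G+2\sqrt d\,\delta,\qquad\tau\int\underline G^p\le\mathcal G.\tag{18}$$

To prove the second inequality, fix $\lambda>0$ and take the maximal parents of the holes on which $\underline G>\lambda$. These parents are disjoint, lie in $\{G>\lambda\}$, and have average density at least $\tau$. The rest of $\{\underline G>\lambda\}$ lies off the holes, where $f\ge\tau$ almost everywhere. Thus $\tau|\{\underline G>\lambda\}|\le\mu\{G>\lambda\}$, and (18) follows by integration.

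On a cube $R$ not contained in a hole, $\delta<h_j$. By (17) and (18), these cubes contribute at most a constant times
$$\mathcal R\int\sum_{j<i:\,h_j>\delta}(\delta/h_j)^{p-1}\zeta_j+\int\underline G^{p-1}V,\qquad V=\mathcal R\sum_{j<i}h_j^{1-p}\zeta_j.$$
The first term does not depend on $(u,G)$, and its mean is $O(\mathcal R)$ because $p>1$. By Young's inequality and (18), the second is at most $\varepsilon\mathcal G+C_\varepsilon\tau^{1-p}\int V^p$. Finally,
$$\tau^{1-p}\,\mathbb E\int V^p\lesssim(h_i^p\tau)^{1-p}\mathcal R^p\lesssim\mathcal R.$$

**Case 4: $R$ is reliable and not flat, and $\mu(R)>56Km_j$.** Since $R$ is plain and not flat, it is not flagged. By (10), $\underline P_R\ge\overline P_R/(8K)$.

Let $B_R=\{x\in R:|f-P_R|>\underline P_R/2\}$. On $B_R$, (6) forces $\beta_j\gtrsim M_R$, so $|B_R|\lesssim|R|\beta_R/M_R$. The part of $E_R$ coming from $B_R$ is therefore $O(h_j^pN_R\beta_R/M_R)$. Summed over all cubes, this has mean $O(\mathcal R)$ by (6) and (7).

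On $R\setminus B_R$ we have $f\asymp M_R\sigma_j$. The remaining contribution is thus at most a constant times
$$\sum_jc_j\int\zeta_j\tilde H_j\sqrt f.$$
For $j<J_0$, apply Cauchy–Schwarz and Lemma B.3 with $U_j=\|\zeta_j\|_2$.

For $j\ge J_0$ we have $p<2$, and we sum pointwise. At a point where $f>0$ and $G>0$, put
$$y_j=(fg_j^p/\mathcal R)^{1/2},\qquad y=(fG^p/\mathcal R)^{1/2},\qquad\nu=2/p-1\in(0,1).$$
From $c_j^2\le\mathcal Rg_j^{2-p}$ we get
$$c_jH_j\sqrt f\le\mathcal R\,y^{1-\nu}y_j^\nu\,\mathbf 1_{\{y_j\le y\}}.$$
The $y_j$ increase at least geometrically and do not depend on $(u,G)$. Hence
$$U=\sum_{j\ge J_0}\zeta_j\big(y_j^\nu\wedge y_j^{-1/2}\big)$$
does not depend on $(u,G)$, and $\mathbb EU^4\lesssim1$ uniformly on $\{f>0\}$. By Young's inequality,
$$\sum_{j\ge J_0}c_j\zeta_jH_j\sqrt f\le\mathcal RU(1\vee y)^{3/2}\le\varepsilon G^pf+C_\varepsilon\mathcal R(U+U^4).$$
Integrating over $\{f>0\}$ shows that this case is controlled.

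Sections B.4–B.6 show that $|T(u,G)-\int uf|$ is controlled. Taking $\varepsilon$ small and applying Proposition 1 proves Proposition 3. ∎
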